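\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\code}[1]{\mathtt{#1}}
\newcommand{\full}{\mathbf{1}}
\newcommand{\emp}{\mathsf{emp}}
\newcommand{\pre}{\mathit{Pre}}
\newcommand{\post}{\mathit{Post}}
\newcommand{\cs}{\mathit{cs}}
\newcommand{\ns}{\mathit{ns}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\WP}{\mathsf{wp}}
\newcommand{\Run}{\mathsf{Run}}
\newcommand{\Wait}{\mathsf{Wait}}
\newcommand{\erase}{\mathsf{erase}}
\newcommand{\barr}[3]{\mathsf{barrier}(#1,#2,#3)}
\newcommand{\wand}{\mathbin{-\mkern-6mu*}}
\newcommand{\bigsep}{\mathop{\mbox{\LARGE$*$}}}
\newcommand{\hoare}[3]{\{#1\}~#2~\{#3\}}
\newcommand{\pto}[3]{#1\xmapsto{#2}#3}
\newcommand{\cif}[3]{\code{if}~#1~\code{then}~#2~\code{else}~#3}
\newcommand{\cwhile}[2]{\code{while}~#1~\code{do}~#2}

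\title{Barriers in Concurrent Separation Logic:\\ Soundness Without Oracles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short soundness proof for Hobor and Gherghina's concurrent separation logic for
Pthreads-style barriers. It consists of one induction on Hoare derivations, one counting argument,
and one invariant of the machine. It needs no oracle semantics, no semantic model of Hoare triples,
and no step indices. We cover the whole logic, on both the permission-checking machine and the
ordinary one. The same proof shows that on the ordinary machine barrier preconditions need only be
tokens, rather than precise, as Hobor and Gherghina expected. On the permission-checking machine
tokens do not suffice.
\end{abstract}

\section{Introduction}

Threads that share a memory must agree on who may touch which cells. Concurrent separation logic
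\cite{ohearn} records this agreement as ownership, and lets ownership change hands when threads
synchronize. At a barrier, a fixed number of threads wait for one another and then continue
together, so many owners change at once.

Hobor and Gherghina \cite{hg} specify a barrier by an automaton. Each transition has one
\emph{move}, a precondition paired with a postcondition, for each participant. Taken together, the
preconditions and the postconditions describe the same resources, apart from the state of the
automaton. A thread verifies a barrier call by citing any move whose precondition it can supply.
Their main theorem is that this is sound: if every thread is verified on its own, then the
concurrent machine does not get stuck, and the postconditions hold if it halts.

Why is this hard? The program text does not say which move a call makes. A machine that tracks
ownership must choose one, and it may choose differently from the proof. Hobor and Gherghina
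interpret triples over an \emph{oracle semantics}, in which a barrier call runs all the other
threads until control comes back. They must follow resources through that run, and must show that a
thread which could have made two moves never wakes up. They name these as the two main difficulties
of their proof \cite[\S6]{hg}.

Our idea is to ask less of a waiting thread. Its invariant is conditional:
\begin{quote}
\emph{if the move chosen for me was the only one I could make, then its postcondition lets me finish
my proof.}
\end{quote}
This is easy to establish on arrival, and it mentions no other thread, so it survives the wait. At
release, the $n$ waiting threads have nonempty, pairwise disjoint sets of possible moves, all within
one transition of $n$ moves. Each set is therefore a singleton, and all $n$ conditions are met.
Since we never look more than one step ahead, ``finish my proof'' can mean derivability in the Hoare
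logic itself, and triples need no model.

\paragraph{Contributions.}
\begin{enumerate}[(1)]
\item We prove the soundness theorem of \cite{hg} from first principles (Theorem~\ref{thm:main}).
We allow several barriers, barriers for only some of the threads, branching automata, moves that are
not tied to threads, fractional shares, loops, allocation, and deallocation. The proof is in
\S\ref{sec:sound}; the sections before it set out the logic and the machines.
\item We resolve the choice between precision and tokens left open in \cite[\S4, \S8.5, \S9]{hg}:
tokens suffice for the ordinary machine, but not for the one that checks permissions.
\end{enumerate}

\paragraph{Relation to Previously Published Work.} The logic, the two machines, the notion of a
token, and the use of the pigeonhole principle on moves all come from \cite{hg}. Taking derivability
as the invariant is the method of Wright and Felleisen \cite{wf}. What we add is the conditional
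invariant and the short proof that it permits. We discuss other proofs in \S\ref{sec:related}.

\section{Syntax, Shares, and Assertions}

\subsection{Programming Language Syntax}

Values include addresses $a\in\mathbb N$ (tagged as such), data, $\code{TRUE}$, and $\code{FALSE}$.
Each thread has a private \emph{store} $s$, a total map from variables to values. An expression $e$
has a value $e(s)$ in every store. There are three kinds of command:
\[
\begin{array}{ll}
\text{control:} & \code{skip}\qquad c_1;c_2\qquad \cif{e}{c_1}{c_2}\qquad \cwhile{e}{c}\\
\text{basic:} & x:=e\qquad x:=[e]\qquad [e]:=e'\qquad x:=\code{new}~e\qquad \code{free}~e\\
\text{barrier:} & \code{barrier}~b
\end{array}
\]
A program is a top-level parallel composition $c_1\parallel\dots\parallel c_N$.

\subsection{Shares and Resources}

\emph{Shares} \cite{bornat,dockins} form a cancellative partial commutative monoid under $\oplus$.
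Shares other than the unit are \emph{positive} and are written $\pi$; one of them is the \emph{full}
share $\full$. A sum of positive shares is positive, and neither $\pi\oplus\pi$ nor $\full\oplus\pi$
is ever defined. We assume nothing else, so the tree shares used in \cite{hg} are an instance.

A \emph{location} is an address or a barrier name. A \emph{resource} $r$ is a partial map from
locations to pairs of a positive share and a content. The content is a value at an address and a
state number at a barrier. A resource thus combines the heap and the barrier map of
\cite{hg}.\footnote{Heaps in \cite{hg} can also own the allocator's break, which belongs to the
allocation pool. We keep it in the machine. Restricting assertions to heaps without the break
commutes with $*$ and preserves entailment, so derivations and barrier definitions carry over.}
The sum $r\oplus r'$ is taken pointwise. It is defined when, at each common location, the contents
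agree and the shares have a sum. Resources again form a cancellative partial commutative monoid. We
call $p$ a \emph{part} of $r$ if $r=f\oplus p$ for some $f$. Full shares are exclusive:
\begin{equation}\label{eq:full}
\text{if $p$ has the full share of $\ell$ and $f\oplus p$ is defined, then $\ell\notin\dom(f)$.}
\end{equation}

\subsection{Assertion Language}

An \emph{assertion} is any set of states $(s,r)$; we write $\models$ for membership, and entailment
is inclusion. As usual,
\[
\begin{array}{lcl}
(s,r)\models P*Q &\text{iff}& r=p\oplus q\text{ for some }(s,p)\models P\text{ and }(s,q)\models Q,\\
(s,f)\models P\wand Q &\text{iff}& (s,f\oplus p)\models Q\text{ whenever }(s,p)\models P\text{ and }
f\oplus p\text{ is defined.}
\end{array}
\]
The assertion $\emp$ says that $r$ is empty. The assertion $\pto{e}{\pi}{e'}$ says that $e(s)$ is an
address and $r$ is the single entry $e(s)\mapsto(\pi,e'(s))$; an underscore in place of $e'$ allows
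any value. Likewise $\barr{b}{\pi}{\cs}$ says that $r$ is the single entry $b\mapsto(\pi,\cs)$. The
assertions $e\Downarrow v$, $x=v$, $[e]$, and $[\neg e]$ say that $r$ is empty and, respectively,
that $e(s)=v$, $s(x)=v$, $e(s)=\code{TRUE}$, and $e(s)\ne\code{TRUE}$.

\section{Example}\label{sec:example}

A small barrier shows the two ways in which a proof and a machine can disagree. Let
$\pi_L\oplus\pi_R=\full$. The barrier $b$ waits for two threads, and its only transition passes a
resource $X$ from one to the other:
\[
\begin{array}{lll}
\text{move 1:} & \pre_1=\barr{b}{\pi_L}{0}*X, & \post_1=\barr{b}{\pi_L}{1},\\
\text{move 2:} & \pre_2=\barr{b}{\pi_R}{0}, & \post_2=\barr{b}{\pi_R}{1}*X.
\end{array}
\]
Thread A runs $\code{barrier}~b;\,[a]:=0$ for a fixed address $a$, which it owns in full.

\paragraph{Disagreement about the move.} Let $X=\pto{a}{\full}{\_}$, and give A both shares of $b$
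in state $0$. The proof of A can use move~2 and keep the cell in its frame, while the machine picks
move~1 and takes the cell away. This does no harm, because no other thread can supply a
precondition.

\paragraph{Disagreement about the resource.} Now let $X=\emp\vee\pto{a}{\full}{\_}$. Give A only the
share $\pi_L$, and give $\pi_R$ to a thread B that runs $\code{barrier}~b$. The proof of B uses
move~2. The proof of A uses move~1, satisfies $X$ by $\emp$, and keeps the cell in its frame. A
machine that tracks ownership may instead satisfy $X$ with the cell and hand it to B. Then A gets
stuck at its store. A machine that ignores ownership runs the same program without trouble.

\section{Barrier Definitions and Consistency Requirements}\label{sec:bardefs}

An environment $\Gamma$ gives each barrier $b$ a limit $n_b\ge1$ and a set of \emph{transitions}. A
transition $\tau$ has a current state $\cs$, a next state $\ns$, and exactly $n_b$ \emph{moves}. Each
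move belongs to one transition, and we identify $\tau$ with its set of moves. A move $m$ carries
assertions $\pre_m$ and $\post_m$. They do not depend on the store, so we write $p\models\pre_m$. A
resource $r$ \emph{enables} $m$ if some part of $r$ satisfies $\pre_m$, and we put
\[
E_b(r)=\{\,m \mid m\text{ is a move of $b$ enabled by }r\,\}.
\]
We call $\Gamma$ \emph{well formed} if the following hold for each transition $\tau$ of each barrier
$b$.
\begin{enumerate}[({B}1)]
\item \emph{State.} If $m\in\tau$ and $p\models\pre_m$, then $p(b)=(\pi,\cs)$ for some $\pi$.
\item \emph{Mutual exclusion.} No resource enables both a move of $\tau$ and a move of another
transition of $b$ with the same current state.
\item \emph{Conservation.} For some assertion $F_\tau$,
\[
\bigsep_{m\in\tau}\pre_m=F_\tau*\barr{b}{\full}{\cs},\qquad
\bigsep_{m\in\tau}\post_m=F_\tau*\barr{b}{\full}{\ns}.
\]
\item \emph{Tokens.} For $m\in\tau$, the assertion $\pre_m*\pre_m$ is unsatisfiable.
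\end{enumerate}
We call $\Gamma$ \emph{precise} if, for each move $m$, every resource has at most one part satisfying
$\pre_m$.

The barrier definitions of \cite[\S4]{hg} are precise and satisfy (B1)--(B3). As noted there, (B4)
follows. Indeed, if $p$ and $p'$ satisfy $\pre_m$ and $p\oplus p'$ is defined, then $p=p'$ by
precision, and by (B1) some $\pi\oplus\pi$ is defined, which is impossible.

\section{Hoare Logic}

We fix $\Gamma$ and write $\vdash\hoare{P}{c}{Q}$ for derivability by the rules of
Figure~\ref{fig:rules}. These are the rules of \cite{hg}, together with the usual rule for
existentials.\footnote{Where we write $[\neg e]$, \cite{hg} writes $\neg[e]$. If that is read as the
complement of $[e]$, the resulting rules follow from ours by Conseq.} The side condition
$\mathsf{closed}(F,c)$ says that $F$ is independent of the variables that $c$ assigns. It passes from
$c$ to its subcommands, and from $F$ and $G$ to $F*G$.

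\begin{figure}[t]
\small
\begin{gather*}
\frac{P'\subseteq P\quad\hoare{P}{c}{Q}\quad Q\subseteq Q'}{\hoare{P'}{c}{Q'}}~\text{Conseq}\qquad
\frac{\hoare{P}{c}{Q}\quad\mathsf{closed}(G,c)}{\hoare{G*P}{c}{G*Q}}~\text{Frame}\\[5pt]
\frac{\hoare{P_j}{c}{Q}\text{ for all }j}{\hoare{\exists j.\,P_j}{c}{Q}}~\text{Exists}\qquad
\frac{}{\hoare{P}{\code{skip}}{P}}~\text{Skip}\qquad
\frac{\hoare{P}{c_1}{R}\quad\hoare{R}{c_2}{Q}}{\hoare{P}{c_1;c_2}{Q}}~\text{Seq}\\[5pt]
\frac{\hoare{P*[e]}{c_1}{Q}\quad\hoare{P*[\neg e]}{c_2}{Q}}{\hoare{P}{\cif{e}{c_1}{c_2}}{Q}}~\text{If}
\qquad
\frac{\hoare{I*[e]}{c_1}{I}}{\hoare{I}{\cwhile{e}{c_1}}{I*[\neg e]}}~\text{While}\\[7pt]
\begin{array}{ll}
\hoare{e\Downarrow v}{x:=e}{x=v} & \text{Assign}\\
\hoare{\pto{e}{\pi}{e'}*e\Downarrow v*e'\Downarrow v'}{x:=[e]}{\pto{v}{\pi}{v'}*x=v'} & \text{Load}\\
\hoare{\pto{e}{\full}{\_}}{[e]:=e'}{\pto{e}{\full}{e'}} & \text{Store}\\
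\hoare{e\Downarrow v}{x:=\code{new}~e}{\pto{x}{\full}{v}} & \text{New}\\
\hoare{\pto{e}{\full}{e'}}{\code{free}~e}{\emp} & \text{Free}\\[3pt]
\hoare{\pre_m}{\code{barrier}~b}{\post_m}\quad\text{for any move $m$ of $b$} & \text{Barrier}
\end{array}
\end{gather*}
\caption{Hoare rules}\label{fig:rules}
\end{figure}

\section{Semantic Models}\label{sec:sem}

\paragraph{Sequential semantics.} A thread executes a stack $k$ of commands; $\varepsilon$ is the
empty stack and $\cdot$ is concatenation. A control command $c$ on top of the stack is replaced by
the stack $u(c,s)$:
\[
\begin{array}{l|l}
c & u(c,s)\\\hline
\code{skip} & \varepsilon\\
c_1;c_2 & c_1\cdot c_2\\
\cif{e}{c_1}{c_2} & c_1\text{ if }e(s)=\code{TRUE},\text{ and }c_2\text{ otherwise}\\
\cwhile{e}{c_1} & c_1\cdot c\text{ if }e(s)=\code{TRUE},\text{ and }\varepsilon\text{ otherwise}
\end{array}
\]
A basic command can run in state $(s,r)$ only if its \emph{guard} holds. Below, $a$ is an address.
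\[
\begin{array}{l|l|l}
c & \text{guard} & \text{results}\\\hline
x:=e & \text{none} & (s[x\mapsto e(s)],\,r)\\
x:=[e] & e(s)=a,\ r(a)=(\pi,v) & (s[x\mapsto v],\,r)\\
{[e]}:=e' & e(s)=a,\ r(a)=(\full,v) & (s,\,r[a\mapsto(\full,e'(s))])\\
\code{free}~e & e(s)=a,\ r(a)=(\full,v) & (s,\,r\text{ without }a)\\
x:=\code{new}~e & \text{none} & (s[x\mapsto a],\,r[a\mapsto(\full,e(s))])\text{ for }a\notin\dom(r)
\end{array}
\]

\paragraph{Concurrent semantics.} In the permission-checking, or \emph{unerased}, machine a thread
has one of two forms. A running thread $\Run(s,r,k)$ \emph{holds} $r$, and is \emph{finished} if
$k=\varepsilon$. A waiting thread $\Wait(s,f,k,m,p)$ has deposited $p$ in the slot of move $m$ and
kept $f$. It waits at the barrier of $m$, and we say that it still holds $f\oplus p$.

A configuration $\Sigma$ consists of $N$ threads and a \emph{break} $\beta$, the next address to be
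allocated. It is \emph{consistent} if the holdings of all threads have a sum, called the
\emph{total}, and every address in the total is below $\beta$. An \emph{agent} is a thread or a
barrier. Agents interleave arbitrarily, taking the following steps.
\begin{description}
\item[Control.] $\Run(s,r,c\cdot k)$ becomes $\Run(s,r,u(c,s)\cdot k)$.
\item[Basic.] If the guard of $c$ holds, $\Run(s,r,c\cdot k)$ becomes $\Run(s',r',k)$, where
$(s',r')$ is the result. For $\code{new}$ the machine takes $a=\beta$ and increments $\beta$.
\item[Arrive.] $\Run(s,r,\code{barrier}~b\cdot k)$ becomes $\Wait(s,f,k,m,p)$, for any move $m$ of
$b$ and any splitting $r=f\oplus p$ with $p\models\pre_m$. The slot must be \emph{available}: all
threads already waiting at $b$ use other moves of the same transition.
\item[Release.] Barrier $b$ can step if the moves $m_j$ of the threads $\Wait(s_j,f_j,k_j,m_j,p_j)$
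waiting at it list a transition of $b$ without repetition. Let $\ns$ be its next state. The machine
picks any resources $q_j\models\post_{m_j}$ with
\begin{equation}\label{eq:release}
\textstyle\bigoplus_j q_j=\bigl(\bigoplus_j p_j\bigr)[b\mapsto(\full,\ns)],
\end{equation}
and these threads become $\Run(s_j,f_j\oplus q_j,k_j)$.
\end{description}
A thread is \emph{due} if it is running and unfinished, and a barrier $b$ is due if at least $n_b$
threads wait at it. Only due agents can step. A due agent with no step is \emph{stuck}. As in
\cite{hg}, waiting forever is not an error.

This is the machine described in \cite[\S6]{hg}, with lighter data structures. We keep pending
commands on a stack, store each slot with its thread, and represent the allocation pool by $\beta$.
Their bounds checks follow from consistency. Their scheduler is non-preemptive, and their last
arrival is followed at once by the release. Both only restrict the order in which due agents are
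chosen, so our theorem covers those runs.

\paragraph{Erasure.} The ordinary, or \emph{erased}, machine has a break and one memory $M$, a
partial map from addresses to values. Its threads have a store and a stack, and may be marked as
waiting at a barrier. Control steps are as above. Basic steps act on $M$, with $a\in\dom(M)$ in place
of each share test.\footnote{The erased memory of \cite{hg} is total and accesses are unchecked. Once
we know that our checks never fail, the same runs occur over any total extension of $M$.} Arrive
pops the call and marks the thread, and a due barrier unmarks the threads waiting at it. Each agent
has at most one step.

For consistent $\Sigma$, let $\erase(\Sigma)$ take as its memory the values at the addresses of the
total, and forget shares, moves, and barrier states. The same agents are due in $\Sigma$ and
$\erase(\Sigma)$. Moreover, for consistent $\Sigma$ and $\Sigma'$,
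\begin{equation}\label{eq:erase}
\text{if an agent steps from $\Sigma$ to $\Sigma'$, then it steps from $\erase(\Sigma)$ to
$\erase(\Sigma')$.}
\end{equation}
Indeed, a load sees the same value in a holding as in the total. Store, $\code{free}$, and
$\code{new}$ act on an address that no other thread holds, by \eqref{eq:full} or by the bound
$\beta$. The remaining steps do not change the total at any address.

\section{Soundness}\label{sec:sound}

Fix postconditions $Q_1,\dots,Q_N$. A configuration is \emph{safe} if it is consistent, no agent is
stuck, and the state of each finished thread $i$ satisfies $Q_i$.

\begin{theorem}[Soundness]\label{thm:main}
Let $\Gamma$ be well formed, and let $\vdash\hoare{P_i}{c_i}{Q_i}$ for $1\le i\le N$. Let $\Sigma_0$
be a consistent configuration with threads $\Run(s_i,r_i,c_i)$, where $(s_i,r_i)\models P_i$.
\begin{enumerate}[(1)]
\item If $\Gamma$ is precise, then every configuration reachable from $\Sigma_0$ is safe.
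\item Whether or not $\Gamma$ is precise, every erased configuration reachable from
$\erase(\Sigma_0)$ is the erasure of a safe configuration.
\end{enumerate}
\end{theorem}

Part (1) is the theorem of Hobor and Gherghina. By part (2) and \eqref{eq:erase}, the erased machine
never gets stuck either, and if it halts then its memory is the erasure of a sum of resources
satisfying the $Q_i$. It also has no data races. If two threads were about to access one address, and
one of them to write or free it, then both guards would hold, contradicting \eqref{eq:full}.
Precision cannot be dropped from part (1): the second barrier of \S\ref{sec:example} is well formed,
and its verified program can get stuck.

\subsection{One Thread}

Collect the states from which the rules can prove $Q$, first for a command and then for a stack:
\[
\WP(c,Q)=\bigcup\,\{\,P\mid{}\vdash\hoare{P}{c}{Q}\,\},\qquad
\WP(\varepsilon,Q)=Q,\qquad \WP(c\cdot k,Q)=\WP(c,\WP(k,Q)).
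\]
This definition does not mention execution. By Conseq, $\WP$ is monotone in $Q$.

\begin{lemma}[Unfolding]\label{lem:unfold}
Let $(s,r)\models\WP(c,Q)$.
\begin{enumerate}[(a)]
\item If $c$ is a control command, then $(s,r)\models\WP(u(c,s),Q)$.
\item If $c$ is basic, then its guard holds at $(s,r)$ and all its results satisfy $Q$.
\item If $c$ is $\code{barrier}~b$, then $(s,r)\models(\post_m\wand Q)*\pre_m$ for some move $m$ of
$b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U(c,Q)$ be the set of states that satisfy the conclusion; it is monotone in $Q$. We show by
induction on derivations that
\[
\vdash\hoare{P}{c}{Q}\ \text{ and }\ \mathsf{closed}(F,c)\quad\text{imply}\quad
F*P\subseteq U(c,F*Q).
\]
The lemma is the case $F=\emp$.

\emph{Structural rules.} For Conseq, use the induction hypothesis and monotonicity. For Frame, use
the induction hypothesis with $F*G$. For Exists, use it for each premise, since $*$ distributes over
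unions. No other case needs the induction hypothesis.

\emph{Control rules.} Skip is immediate. For the others, apply Frame with $F$ to the premises. For
Seq this gives $F*P\subseteq\WP(c_1,F*R)\subseteq\WP(c_1,\WP(c_2,F*Q))$. For If, a state of $F*P$
lies in $F*P*[e]\subseteq\WP(c_1,F*Q)$ or in $F*P*[\neg e]\subseteq\WP(c_2,F*Q)$, according to
$e(s)$. For While we have $Q=I*[\neg e]$, so a state of $F*I$ with $e(s)\ne\code{TRUE}$ lies in
$F*Q$. A state with $e(s)=\code{TRUE}$ lies in
\[
F*I*[e]\ \subseteq\ \WP(c_1,F*I)\ \subseteq\ \WP(c_1,\WP(c,F*Q)),
\]
where the second inclusion comes from applying Frame to the conclusion of the rule.

\emph{Basic axioms.} Let $(s,f)\models F$ and $(s,p)\models P$, with $f\oplus p$ defined. Comparing
each axiom with its row in the table, the guard holds at $(s,p)$ and each result $(s',p')$ satisfies
$Q$. The guard also holds at $(s,f\oplus p)$, and each result there is $(s',f\oplus p')$ for such an
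$(s',p')$. This is clear for Assign. For Load, $f\oplus p$ has the same content at $a$ as $p$. For the
other three, $a\notin\dom(f)$: by \eqref{eq:full} for Store and Free, and by the choice of $a$ for
New. Finally, $(s',f)\models F$ because $F$ is closed, so the result satisfies $F*Q$.

\emph{Barrier.} We have $F\subseteq\post_m\wand(F*\post_m)$ by the definition of $\wand$. Now add
$\pre_m$ to both sides with $*$.
\end{proof}

\subsection{One Barrier}

\begin{lemma}[Counting]\label{lem:count}
Let $r_1\oplus\dots\oplus r_l$ be defined, where $l\ge1$ and each $E_b(r_j)$ is nonempty. Then the
sets $E_b(r_j)$ are pairwise disjoint subsets of one transition $\tau$. If $l\ge n_b$, then they are
singletons and their union is $\tau$.
\end{lemma}

\begin{proof}
The sum enables every move in these sets. By (B1) the current state of each such move is the content
of the sum at $b$, so by (B2) they all lie in one transition $\tau$. A move $m$ in two of the sets
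would make $\pre_m*\pre_m$ satisfiable, contrary to (B4). We thus have $l$ disjoint nonempty subsets
of a set of size $n_b$, and the last claim follows.
\end{proof}

\subsection{The Whole Machine}

A configuration is \emph{good} if it is consistent and each thread $i$ satisfies the following.
\begin{itemize}
\item If it is $\Run(s,r,k)$, then $(s,r)\models\WP(k,Q_i)$.
\item If it is $\Wait(s,f,k,m,p)$ at barrier $b$, then $p\models\pre_m$ and
\begin{equation}\label{eq:wait}
E_b(f\oplus p)=\{m\}\quad\text{implies}\quad (s,f)\models\post_m\wand\WP(k,Q_i).
\end{equation}
\end{itemize}

\begin{lemma}[Step]\label{lem:step}
In a good configuration, every due agent has a step to a good configuration. If $\Gamma$ is precise,
then all its steps lead to good configurations.
\end{lemma}

\begin{proof}
The condition on a thread mentions only that thread. So we need only check consistency and the
threads that the step changes. In the first three cases the agent is thread $i$, in state
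$\Run(s,r,c\cdot k)$. We put $K=\WP(k,Q_i)$, so that $(s,r)\models\WP(c,K)$.

\emph{Control.} The total is unchanged, and by Lemma~\ref{lem:unfold}(a) the state satisfies
$\WP(u(c,s),K)=\WP(u(c,s)\cdot k,Q_i)$.

\emph{Basic.} By Lemma~\ref{lem:unfold}(b) the guard holds and the result satisfies $K$; for
$\code{new}$, note that $\beta\notin\dom(r)$ by consistency. The step changes $r$ at most at one
address, which is either fully owned or equal to $\beta$. No other thread holds that address, and
$\code{new}$ increments $\beta$, so consistency is kept.

\emph{Arrive.} By Lemma~\ref{lem:unfold}(c) there are a move $m_0$ of $b$ and a splitting
$r=f_0\oplus p_0$ with
\[
p_0\models\pre_{m_0}\qquad\text{and}\qquad(s,f_0)\models\post_{m_0}\wand K.
\]
The holding of each thread waiting at $b$ enables that thread's move. Lemma~\ref{lem:count}, applied
to these holdings and $r$, shows that the slot of every move in $E_b(r)$ is available. Arrival does
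not change any holding, so the choice $(m_0,f_0,p_0)$ gives a step to a good configuration.

Now let $\Gamma$ be precise, and let the machine make any choice $(m,f,p)$. To check \eqref{eq:wait},
assume $E_b(r)=\{m\}$. Then $m=m_0$, so $p=p_0$ by precision and $f=f_0$ by cancellation. Hence
$(s,f)\models\post_m\wand K$.

\emph{Release.} The agent is a barrier $b$ with at least $n_b$ waiting threads, where thread $j$ is
$\Wait(s_j,f_j,k_j,m_j,p_j)$. By Lemma~\ref{lem:count} the $m_j$ list a transition $\tau$ without
repetition, and $E_b(f_j\oplus p_j)=\{m_j\}$ for each $j$. So \eqref{eq:wait} gives
\begin{equation}\label{eq:ready}
(s_j,f_j)\models\post_{m_j}\wand\WP(k_j,Q_j).
\end{equation}
Let $p=\bigoplus_jp_j$ and $p'=p[b\mapsto(\full,\ns)]$, and read (B3) at any fixed store. By its
first equation, $p$ is the sum of a resource $g$ satisfying $F_\tau$ and the entry
$b\mapsto(\full,\cs)$. By \eqref{eq:full}, $b\notin\dom(g)$, so $p'$ is the sum of $g$ and the entry
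$b\mapsto(\full,\ns)$. By the second equation, resources $q_j$ as in \eqref{eq:release} exist.

Take any such $q_j$. The old total is $p\oplus z$, where $z$ is the sum of the $f_j$ and the holdings
of all other threads. By \eqref{eq:full} again, $b\notin\dom(z)$. Hence $p'\oplus z$ is defined and
has the same addresses as the old total. So each $f_j\oplus q_j$ is defined and the new configuration
is consistent. By \eqref{eq:ready}, $(s_j,f_j\oplus q_j)\models\WP(k_j,Q_j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The configuration $\Sigma_0$ is good, since $P_i\subseteq\WP(c_i,Q_i)$. Good configurations are safe,
by Lemma~\ref{lem:step} and because $\WP(\varepsilon,Q_i)=Q_i$. Part (1) now follows from the second
claim of Lemma~\ref{lem:step} by induction on the run.

For part (2), let $\Sigma$ be good, and let some agent take a step from $\erase(\Sigma)$. That agent
is due in $\Sigma$, so it has a step to a good $\Sigma'$. It has only one erased step, and by
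\eqref{eq:erase} that step leads to $\erase(\Sigma')$. By induction, every reachable erased
configuration is the erasure of a good one.
\end{proof}

\section{Limitations and Future Work}

Our proof is on paper, whereas that of \cite{hg} is checked in Coq apart from the While rule. Their
article describes some machine operations, notably release, in prose and leaves the formal
definitions to the Coq files. Our \S\ref{sec:sem} follows the article; we have not compared it with
those files. We prove the end-to-end theorem, and have no need of their intermediate statements about
oracles.

Like the original, the theorem concerns partial correctness and statically declared barriers. It
says nothing about deadlock or about the implementation of the HIP/SLEEK verifier. Part (2) does
justify that tool's practice of checking for tokens in place of precision. Mechanizing the proof and
adding dynamic barrier creation are natural next steps.

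\section{Related Work}\label{sec:related}

Hobor and Gherghina \cite{hg} build on the oracle semantics of Hobor \emph{et al.} \cite{oracle} and
on the semantic triples of Appel and Blazy \cite{ab}. They validate each rule against the oracle
semantics, relate that semantics to the concurrent machine by progress and preservation, and then
erase. We keep a progress and preservation argument and the erasure, and remove the oracle and the
semantic triples. Their argument that a thread with two moves never returns becomes a count made in
the single configuration where a barrier is released. We know of no later proof of the full theorem.

The simplest soundness proof we know for concurrent separation logic with locks is that of Vafeiadis
\cite{vafeiadis}. He defines safety for $n$ steps and validates the rules by separate inductions on
$n$. Asakura \emph{et al.} \cite{asakura} carry this method over to barriers, in a variant of the GPU
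logic of Blom \emph{et al.} \cite{blom}; theirs is the closest later proof to ours. In that setting
all threads meet at the barrier, and the specification a thread uses is fixed by its identifier and
the program point. The choice of move that drives \S\ref{sec:example} does not arise. A safety
predicate in Vafeiadis's style could take the place of our $\WP$, but it would not by itself handle
that choice. It would also bring the index and separate inductions for Seq, While, Frame, and Conseq,
each of which is a line or two in Lemma~\ref{lem:unfold}.

Syntactic soundness proofs go back to Wright and Felleisen \cite{wf}. They have been given for
concurrent languages with permissions by Amighi \emph{et al.} \cite{amighi} and by Balabonski
\emph{et al.} \cite{mezzo}. Lemma~\ref{lem:unfold} is an inversion lemma in this tradition. Its
quantification over frames, and our use of a control stack, are also borrowed; see \cite{ab}. Gotsman
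\emph{et al.} \cite{gotsman} and Vafeiadis \cite{vafeiadis} showed that lock invariants need not be
precise when the logic lacks the conjunction rule. Theorem~\ref{thm:main}(2) is the counterpart for
barriers.

Could one instead derive the barrier rule inside a general logic? As reported in \cite{hg}, Jacobs
verified the example of that paper over a lock-based barrier, using the approach of \cite{jacobs}.
Frameworks such as Views \cite{views} and Iris \cite{iris} offer other routes. Such a derivation rests
on the soundness theorem of the host logic and must still encode the agreement between moves. Our
proof uses no external theorem.

\section{Conclusion}

The soundness of the barrier logic rests on two facts: a Hoare derivation can be unfolded by one
step, and $n$ threads with disjoint nonempty sets of moves drawn from $n$ have one move each. A
conditional invariant for waiting threads connects them. Beyond supplying tokens, precision is needed
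only once, to make the unerased machine deposit the same resource as the proof.

\end{document}
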